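# A Sharp Threshold for the Number of Quantifiers Needed to Define Boolean Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(n)$ be the least number of first-order quantifiers that suffices to define every set of $n$-bit strings. Earlier work located $Q(n)$ within a factor $1+\varepsilon$. We determine it to within one quantifier for all large $n$, and exactly for almost all $n$: it is the least $k$ with $2\,k!/(\ln\frac32)^{k+1}\ge 2^n$. We also show that $\log n+O(1)$ quantifiers suffice for every set of polynomial size, which is optimal, and we find the asymptotic worst case for sets of every size.

## 1 Introduction

What is the least $k$ such that every set of $n$-bit strings is defined by a first-order (FO) sentence with $k$ quantifiers? Call this number $Q(n)$. Immerman [7] introduced the number of quantifiers as a complexity measure, along with a game that captures it. Fagin, Lenchner, Regan and Vyas [4] rediscovered the game and named it the multi-structural (MS) game. Using it, Carmosino et al. [1] proved that for large $n$,
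$$\frac{n}{\log n}\le Q(n)\le(1+\varepsilon)\frac{n}{\log n}+O_\varepsilon(1),$$
and asked whether the upper bound can be lowered to $n/\log n$. The follow-up [2] retains these bounds and shows that $(1+\varepsilon)\log n+O(1)$ quantifiers suffice for sets of polynomial size. We know of no later improvement.

**Results.** Put
$$\rho=\ln\tfrac32,\qquad F(k)=\frac{2\,k!}{\rho^{k+1}},\qquad \kappa(n)=\min\{k:F(k)\ge 2^n\}.$$
Our main result is a sharp threshold. For large $n$, if $F(k)\ge(1+\varepsilon)2^n$, then $k$ quantifiers define every set of $n$-bit strings. If $F(k)\le 2^n$, they define almost none. Consequently $Q(n)\in\{\kappa(n),\kappa(n)+1\}$, and $Q(n)=\kappa(n)$ for a set of $n$ of density one. The question of [1] has a negative answer, since
$$Q(n)-\frac n{\log n}\sim \frac{n\log\log n}{\log^2 n}.$$
The table lists our bounds. Each has a matching lower bound, up to $O(1)$ in the first two rows.

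| Sets separated | Earlier upper bound | This paper | Proved in |
|---|---|---|---|
| one vs. all | $(1+\varepsilon)\log n+O(1)$ [2] | $\lceil\log n\rceil+5$ | Theorem 5 |
| polynomially many vs. all | $(1+\varepsilon)\log n+O(1)$ [2] | $\log n+O(1)$ | Corollary 7 |
| $M$ vs. all | $3\log_3n+\log_tM+O_t(1)$ [1] | $(1+o(1))\max\left(\log n,\frac{\log M}{\log\log M}\right)$ | Theorem 8 |
| any vs. any | $(1+\varepsilon)\frac n{\log n}+O(1)$ [1, 2] | $\kappa(n)$ or $\kappa(n)+1$ | Theorem 14 |

**The High-Level Idea.** The construction in [1] first names a string by the order of some variables, and then spends further quantifiers checking the name. We borrow this naming device, and the technique of *parallel play*, from that paper. We also use the familiar guess-and-challenge pattern of alternating computation [3].

What is new is that checking costs no additional quantifiers. It runs in parallel with a game in which both players go on naming the string. The bits named last are stored where a single quantifier can read them. Even the final quantifier carries information, because it finds a gap that was deliberately left nonempty.

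**Outline of the Paper.** Section 2 fixes notation and counts atomic types. Section 3 restates parallel play for formulas. Section 4 shows how to express subwords and arbitrary numerical relations. Section 5 proves the bounds in the table; its last subsection, which contains the main result, needs only Lemmas 1–3 and Theorem 5. Section 6 lists what remains open.

## 2 Preliminaries

Logarithms are base 2, $[n]=\{1,\dots,n\}$, and $n\ge2$ throughout.

### 2.1 Strings and Sentences

As in [1, 2], an $n$-bit string is a structure on $[n]$ with the order $<$, a unary predicate marking the ones, and constants $\mathsf{min}$ and $\mathsf{max}$. Formulas use equality and the connectives $\neg,\wedge,\vee$, so passing to prenex form preserves the number of quantifiers.

A sentence *defines* $\mathcal A\subseteq\{0,1\}^n$ if its $n$-bit models are exactly the members of $\mathcal A$. Let $\mathrm{qn}(\mathcal A)$ be the least number of quantifiers in such a sentence. Set $Q(n,M)=\max_{|\mathcal A|\le M}\mathrm{qn}(\mathcal A)$, so that $Q(n)=Q(n,2^n)$. Equivalently, $Q(n)$ is the worst-case cost of separating two disjoint sets of $n$-bit strings.

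We work with formulas directly; by [4, 7], the results translate to MS games. We evaluate a prenex formula by the usual game, in which Eve chooses the existential variables and Adam chooses the universal ones.

### 2.2 Types and Slots

An *$m$-type* $\sigma$ is a complete quantifier-free description of $x_1,\dots,x_m$. It partitions the terms $\mathsf{min},x_1,\dots,x_m,\mathsf{max}$ into $j\ge2$ linearly ordered *classes* of equal terms, and gives each class a letter. Consecutive classes are separated by a *gap*.

A *slot* of $\sigma$ is either a class or a pair (gap, letter). If $\bar x$ has type $\sigma$ in a string, every position lies in exactly one slot, and membership in a slot is quantifier-free. A slot in a gap may be empty. There are $3j-2$ slots, one for each $(m+1)$-type extending $\sigma$. Let $T(m)$ be the number of $m$-types.

**Lemma 1 (Counting Types).** *We have $T(m)=3\,m!\,\rho^{-m-1}(1+O(2^{-m}))$. Moreover, a $1-o(1)$ fraction of the $m$-types satisfy $|j-m/(3\rho)|\le m^{0.6}$.*

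*Proof.* We use exponential generating functions, as in [5]. Each end class contributes $2e^x$, and each interior class contributes $2(e^x-1)$. Hence
$$\sum_m T(m)\frac{x^m}{m!}=\frac{4e^{2x}}{3-2e^x}.$$
Subtracting $3/(\rho-x)$ leaves a function analytic in $|x|<6$. Since $\rho<1/2$, the first assertion follows.

Let $X=3j-2$ for a uniformly random $m$-type. Then $\mathbb EX=T(m+1)/T(m)=(m+1)/\rho+o(1)$. Extending a type never decreases its number of slots, so
$$\mathbb EX^2\le T(m+2)/T(m)=(m+1)(m+2)/\rho^2+o(1).$$
Thus $\operatorname{Var}X=O(m)$, and Chebyshev's inequality finishes the proof. ∎

The count $k!\,2^k$ in [1] omits types in which variables coincide. The weaker estimate $k^k$ actually applied there is valid for large $k$, since $e\rho>1$.

## 3 Parallel Play

A formula *fits* a quantifier prefix $P$ if it is equivalent to a prenex formula with prefix $P$. Write $\mathrm{Alt}(q)$ for the alternating prefix $\exists\forall\exists\cdots$ of length $q$. The following is the Parallel Play Lemma of [1], in the form we need.

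**Lemma 2 (Parallel Play).**

*(a) A formula that fits a subsequence of $P$ fits $P$. In particular, a formula with $q$ quantifiers fits $\mathrm{Alt}(2q)$.*

*(b) If $\varphi_1,\dots,\varphi_s$ fit $P$, and $\gamma_1,\dots,\gamma_s$ are pairwise incompatible quantifier-free formulas, then $\bigvee_i(\gamma_i\wedge\varphi_i)$ and $\bigwedge_i(\gamma_i\to\varphi_i)$ fit $P$.*

*(c) If $\varphi_1,\dots,\varphi_s$ fit $P$, their conjunction fits $\forall^{\lceil\log s\rceil}P$ and their disjunction fits $\exists^{\lceil\log s\rceil}P$.*

*Proof.* For (a), insert dummy quantifiers. For (b), write each $\varphi_i$ as $P\bar z\,\psi_i$ with the same fresh variables $\bar z$. At most one guard $\gamma_i$ holds under any assignment, so $P\bar z$ can be moved to the front. For (c), quantify $\lceil\log s\rceil$ fresh variables, and apply (b) with guards specifying which of them equal $\mathsf{min}$. ∎

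A useful family of guards consists of the $c!$ *orderings* $o_{\pi(1)}<\dots<o_{\pi(c)}$ of $c$ variables. They are pairwise incompatible, and each is satisfiable when $c\le n$.

## 4 Linear Orders

### 4.1 Subwords and Distances

For $u\in\{0,1,*\}^*$, let $\mathrm{sub}_u(x,x')$ say that $x\le x'$ and that $u$ occurs as a subsequence of the letters in $[x,x')$. The symbol $*$ matches either letter. In particular, $\mathrm{sub}_{*^L}(x,x')$ says that $x'-x\ge L$.

The next lemma extends the alternating bisection strategy of [1] from lengths to words.

**Lemma 3 (Subwords).** *If $|u|\le2^q+1$, then $\mathrm{sub}_u$ fits $\mathrm{Alt}(q+5)$.*

*Proof.* The empty word needs no quantifiers. For nonempty $u$, we prove the following by induction on $q$. For each $\mathsf Q\in\{\exists,\forall\}$ there is a formula $\psi$, fitting the alternating prefix of length $q+4$ that begins with the dual of $\mathsf Q$, such that for $x<x'$,
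$$\mathrm{sub}_u(x,x')\iff \mathsf Qy\in(x,x']\ \psi .$$
When $\mathsf Q=\exists$, both sides are false for $x\ge x'$, so this implies the lemma.

If $|u|\le2$, take $\psi=\mathrm{sub}_u(x,x')$, which needs at most two quantifiers. Now let $|u|\ge3$.

For $\mathsf Q=\exists$, write $u=u'u''$ with both parts nonempty and of length at most $2^{q-1}+1$. Take
$$\psi=(y<x')\wedge\mathrm{sub}_{u'}(x,y)\wedge\mathrm{sub}_{u''}(y,x').$$

For $\mathsf Q=\forall$, write $u=u'cu''$, where $c$ is one symbol, $u'$ is nonempty, and $|u'c|,|cu''|\le2^{q-1}+1$. Take
$$\psi=\mathrm{sub}_{u'c}(x,y)\vee\mathrm{sub}_{cu''}(y,x').$$
If $u$ occurs with this $c$ at position $p$, the first disjunct holds for $y>p$ and the second for $y\le p$. Conversely, suppose $\psi$ holds for all $y\in(x,x']$. Take the largest $y$ at which the first disjunct fails; one exists, because it fails at $x+1$. Then $cu''$ occurs in $[y,x')$, so $y<x'$ and $u''$ occurs in $[y+1,x')$. By maximality, $u'c$ occurs in $[x,y+1)$. Hence $u$ occurs in $[x,x')$.

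In both cases, apply the induction hypothesis with the dual quantifier to the two subword formulas. Their leading variables range over the disjoint intervals $(x,y]$ and $(y,x']$. They can therefore share one leading quantifier, and Lemma 2(b) merges the remaining ones. ∎

### 4.2 Arbitrary Numerical Relations

Checking one distance takes about $\log n$ quantifiers. We show that any relation of bounded arity costs only a constant more. The idea is a search that accelerates, so that the quantifiers saved at one stage pay for the next.

**Theorem 4 (Numerical Relations).** *Every $R\subseteq[n]^r$, where $r\ge1$, is defined on $n$-bit strings by a formula that fits $\mathrm{Alt}(\lceil\log n\rceil+12\cdot64^r)$.*

*Proof.* Put
$$\lambda=\lceil\log n\rceil,\qquad c_i=3\cdot64^r\cdot2^i,\qquad p_i=\min(\lambda,6(c_i-c_0)).$$
If $n<2c_0$, name all positions with $n$ existential quantifiers and use Lemma 2(a). So assume $n\ge2c_0$.

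An *$i$-cell* is a closed interval between consecutive members of
$$\{a\in[n]:a\equiv1 \bmod 2^{\lambda-p_i}\}\cup\{n\}.$$
The only $0$-cell is $[1,n]$. Each $i$-cell is a union of at most $2^{6c_i}$ cells of level $i+1$.

For each $r$-tuple $I$ of $i$-cells, we construct a formula $\varphi_I(\bar x,\bar s,\bar s')$ that fits $\mathrm{Alt}(\lambda-p_i+3c_i+5)$. It will be equivalent to $R(\bar x)$ whenever $x_\nu\in[s_\nu,s'_\nu]=I_\nu$ for all $\nu$. The case $i=0$ proves the theorem.

We use downward induction on $i$. If $p_i=\lambda$, each $x_\nu$ equals $s_\nu$ or $s'_\nu$, and $\varphi_I$ can be taken quantifier-free.

Otherwise $c_i\le c_0+\lambda/6\le n$, and $c_i!\ge(c_i/3)^{c_i}\ge2^{6rc_i}$. So we can assign distinct orderings $\pi_{I'}$ of $c_i$ variables $\bar o$ to the tuples $I'$ of $(i+1)$-cells with $I'_\nu\subseteq I_\nu$ for all $\nu$. Put
$$\varphi_I=\exists\bar t\,\bar t'\,\bar o\ \bigvee_{I'}\Big(\pi_{I'}(\bar o)\wedge\bigwedge_\nu(t_\nu\le x_\nu\le t'_\nu)\wedge\delta_{I'}\wedge\varphi_{I'}(\bar x,\bar t,\bar t')\Big).$$
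Here $\delta_{I'}$ forces $[t_\nu,t'_\nu]=I'_\nu$ by means of $4r$ distance inequalities. Indeed, if $I_\nu=[a,a']$, a variable $t$ is forced to a given position $a''\in I_\nu$ by
$$t-s_\nu\ge a''-a\quad\text{and}\quad s'_\nu-t\ge a'-a''.$$
Thus $\varphi_I$ has the required meaning.

Each inequality fits $\mathrm{Alt}(\lambda-p_i+5)$ by Lemma 3. So does $\varphi_{I'}$: either it is quantifier-free, or $p_{i+1}=p_i+3c_{i+1}$. Since $\lceil\log(4r+1)\rceil\le3r$, Lemma 2 shows that $\varphi_I$ fits
$$\exists^{2r+c_i}\,\forall^{3r}\,\mathrm{Alt}(\lambda-p_i+5).$$
As $c_i$ is even and $2(c_i+5r)\le3c_i$, this is a subsequence of the required prefix. ∎

## 5 Strings

### 5.1 Separating One String from All Others

**Theorem 5 (One vs. All).** *Every $n$-bit string $w$ is defined by a sentence $\varphi_w$ that fits $\mathrm{Alt}(\lceil\log n\rceil+5)$. Some $n$-bit strings require $\log n-O(1)$ quantifiers.*

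*Proof.* Let $\varphi_w$ assert $\mathrm{sub}_{w_1\cdots w_{n-1}}(\mathsf{min},\mathsf{max})$ and specify the last letter. Lemma 3 gives the prefix.

The lower bound is known [1]. Linear orders of size at least $2^q$ agree on all sentences of quantifier rank $q$ [10]. Playing separately on the two runs shows that, for $s=\lfloor n/2\rfloor$, the strings $0^s1^{n-s}$ and $0^{s+1}1^{n-s-1}$ agree up to rank $\log n-O(1)$. ∎

### 5.2 Separating Many Strings from All Others

**Theorem 6 (Eliminating Numerical Predicates).** *Let $\Phi$ be a sentence with $r$ quantifiers that may use arbitrary relations on $[n]$ as extra predicates. The set of its $n$-bit models satisfies $\mathrm{qn}\le\log n+O_r(1)$.*

*Proof.* Put $\Phi$ in prenex form. Once the letters at its variables and constants are fixed, its quantifier-free part is a relation on $[n]^r$. Express each such relation by Theorem 4. Combine them by Lemma 2(b), using the letters as guards. ∎

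Nonuniform $\mathrm{AC}^0$ is the class of languages FO-definable with arbitrary numerical predicates [6, 8]. So every language in that class needs at most $\log n+O(1)$ quantifiers at length $n$.

**Corollary 7 (Polynomially Many vs. All).** *If $1\le M\le n^a$ for a positive integer $a$, then $Q(n,M)=\log n+O_a(1)$.*

*Proof.* List a nonempty $\mathcal A$ as $(w^{\bar p})_{\bar p\in[n]^a}$, allowing repetitions. Apply Theorem 6 to
$$\exists\bar p\,\forall y\,(\text{the letter at $y$ is }w^{\bar p}_y).$$
The lower bound comes from Theorem 5. ∎

For larger sets, naming a string and then checking the name costs the sum of two terms. The next theorem replaces the sum by the maximum.

**Theorem 8 (Many vs. All).** *Uniformly for $4\le M\le2^n$, as $n\to\infty$,*
$$Q(n,M)=(1+o(1))\Lambda,\qquad\text{where }\Lambda=\max\Big(\log n,\frac{\log M}{\log\log M}\Big).$$

*Proof.* **Lower Bound:** There are at most $2^{k+T(k)}$ inequivalent sentences with $k$ quantifiers, and at least $2^M$ sets of size at most $M$. Hence $k=Q(n,M)$ satisfies $\log M\le k\log k+O(k)$. Combine this with Theorem 5.

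**Upper Bound:** Let $1\le|\mathcal A|\le M$, and note that $\log M\le(1+o(1))\Lambda\log\Lambda$. If $\Lambda\ge\log^2n$, argue as in [1]. Name the members of $\mathcal A$ by orderings of $(1+o(1))\Lambda$ existential variables, and run the sentences $\varphi_w$ in parallel.

Now suppose $\Lambda<\log^2n$. Put $K=\lceil\Lambda/\log\Lambda\rceil$ and $g=\lceil\log\Lambda\rceil$; then $K^g\le n$ for large $n$. Choose a multiple $h=(1+o(1))\Lambda$ of $g$ with $h\ge\Lambda$ and $K^h\ge M$. List $\mathcal A$ as $(w^e)_{e\in[K]^h}$, allowing repetitions.

Identify $[K^g]$ with $[K]^g$, and read any position beyond $K^g$ as $K^g$. A tuple $\bar p$ of $h/g$ positions then encodes an index $e(\bar p)\in[K]^h$. The statement $e_t(\bar p)=f$ restricts one variable to a subset of $[K^g]$ or to the complement of such a subset. By Lemmas 2 and 3, it needs $O(\log K^g)=O(\log^2\Lambda)$ quantifiers.

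Given markers $a_1<\dots<a_K$, let $\chi_{\rm odd}$ say that $z_t=a_{e_t(\bar p)}$ for all odd $t\le h$. Define $\chi_{\rm even}$ likewise. Each is a conjunction of at most $hK$ implications $e_t(\bar p)=f\to z_t=a_f$, so by Lemma 2 it needs $O(\log^2\Lambda)$ quantifiers. For $i\in[n]$ and $c\in\{0,1\}$, put
$$\theta_{i,c}=\exists z_1\forall z_2\cdots \mathsf Qz_h\Big(\neg\chi_{\rm even}\vee\Big(\chi_{\rm odd}\wedge\bigvee_{e:\,w^e_i=c}\ \bigwedge_t z_t=a_{e_t}\Big)\Big).$$
This formula holds exactly when $w_i^{e(\bar p)}=c$. If that is true, Eve wins by always playing $z_t=a_{e_t(\bar p)}$. If it is false, Adam wins by doing so.

Finally, assign distinct orderings $\pi_1,\dots,\pi_n$ to a tuple $\bar o$ of $O(\log n/\log\log n)$ variables. The following sentence defines $\mathcal A$:
$$\exists\bar a\,\bar p\ \forall y\ \exists\bar o\ \bigvee_{i,c}\big(a_1<\dots<a_K\wedge\pi_i(\bar o)\wedge y\text{ has letter }c\wedge y-\mathsf{min}\ge i-1\wedge\mathsf{max}-y\ge n-i\wedge\theta_{i,c}\big).$$
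The last three conjuncts each fit $\mathrm{Alt}(h+O(\log^2\Lambda))$. By Lemma 2, the sentence needs $h+o(\Lambda)$ quantifiers. ∎

### 5.3 Separating Any Set from Any Other

**Theorem 9 (Any vs. Any — Upper Bound).** *Fix $\varepsilon>0$. For all sufficiently large $n$, if $F(k)\ge(1+\varepsilon)2^n$, then $Q(n)\le k$.*

*Proof.* We may take $k$ least with this property, so $k\sim n/\log n$ by Stirling's formula. Fix an integer $r\ge2$ with $(1+\varepsilon)(1-1/r)>1$, and put
$$b=2\lceil\log n\rceil,\quad h=2b+4,\quad d=(h+1)b,\quad m=k-h-1,\quad J=\lceil m/(3\rho)-m^{0.6}\rceil,$$
$$K_1=\dots=K_h=3(J-d)-8,\qquad K_{h+1}=2\lfloor(1-1/r)(J-d-2)\rfloor.$$
Given $\mathcal A\subseteq\{0,1\}^n$, we construct a defining sentence with prefix
$$\exists x_1\cdots\exists x_m\ \forall z_1\,\exists z_2\cdots\exists z_h\,\forall z_{h+1}.$$
The type of $\bar x$ will describe nearly all of the string. Each $z_t$ will supply one further digit, in base $K_t$.

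**Step 1: Summaries of strings.** Write each $n$-bit string as
$$w=\alpha_0\,\beta_1\,\alpha_1\,\beta_2\,\alpha_2\cdots\beta_d\,\alpha_d\ u\ \alpha_{d+1},$$
where the $\alpha_i$ and $\beta_i$ are single bits. Call $\alpha$ the *frame*, $\beta$ the *register*, and $u$ the *body*.

Cut the register into $h+1$ *fields* of $b$ bits, and let $v_t$ be the number written in binary in field $t$. Write $v_t=q_tK_t+e_t$ with $0\le e_t<K_t$. The *summary* of $w$ is $(\alpha,u,q_1,\dots,q_{h+1})$. The summary and the remainders $e_t$ determine $w$.

**Step 2: Coding summaries by types.** Call an $m$-type *typical* if its number $j$ of classes satisfies $J\le j\le m$. Since $3\rho>1$, almost all $m$-types are typical by Lemma 1. Number the classes of a typical type $0,\dots,j-1$, and let $c_i$ be a term in class $i$. We name its parts as follows.

- Classes $0,\dots,d$ and $j-1$ are *frame classes*.
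- The first $d$ gaps are *register gaps*. They are grouped into fields in the same way as the register.
- The other $j-d-2$ classes are *work classes*. Group them into consecutive *clusters* of $r$ classes, the last possibly smaller.
- A gap between two work classes is *tight* if they belong to the same cluster, and *loose* otherwise.

The *work slots* are the work classes and the slots of tight and loose gaps. There are $3(j-d)-8$ work slots and $\lfloor(1-1/r)(j-d-2)\rfloor$ tight gaps. So for each typical type and each $t\le h+1$, we can fix a list of distinct work slots
$$s_t(0),\dots,s_t(K_t-1).$$
For $t=h+1$, we choose all of them in tight gaps.

**Claim 10.** *There is an injection from summaries to typical types such that the frame classes of each image carry the frame of its summary.*

*Proof of Claim 10.* We have $K_t=(m/\rho)(1+O(m^{-0.4}))$ for $t\le h$, and $h=O(\log n)$. Therefore
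$$\prod_tK_t=(1+o(1))\tfrac23(1-1/r)(m/\rho)^{h+1}.$$
By Lemma 1, $T(k)=(1+o(1))T(m)(m/\rho)^{h+1}$ and $\frac23T(k)=(1+o(1))F(k)$. Hence
$$T(m)\prod_tK_t\ge(1-o(1))(1-1/r)(1+\varepsilon)2^n.\tag{1}$$

Fix a frame. The letters of a type can be chosen independently of its order relations, so $(1-o(1))T(m)2^{-d-2}$ typical types carry this frame. Since $2^b\ge n^2$ and $K_t\le n$, the number of summaries with this frame is
$$2^{n-2d-2}\prod_t\lceil2^b/K_t\rceil=(1+o(1))\frac{2^{n-d-2}}{\prod_tK_t}.$$
By (1) and the choice of $r$, the types outnumber the summaries for large $n$. ◁

Call the image of a summary its *code*. In Steps 3–5, fix the code $\sigma$ of a summary $(\alpha,u,\bar q)$, and assume that $\bar x$ has type $\sigma$.

The slot $s_t(e)$ is *legal for $t$* if $q_tK_t+e<2^b$. This number is then its *value for $t$*. For a string with this summary, *target $t$* is the slot $s_t(e_t)$. It is the unique legal slot with value $v_t$.

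**Step 3: The checks.** Let $\chi_0(\bar x)$ be
$$\mathrm{sub}_{\alpha_du}(c_d,\mathsf{max})\ \wedge\ \forall y\,\exists y'\bigwedge_{i=1}^d(y=c_i\to c_{i-1}<y'<c_i).$$
The second conjunct makes every register gap nonempty, so $c_d\ge2d+1$. In an $n$-bit string, the first conjunct gives $c_d\le2d+1$. Thus $\chi_0$ forces the frame to be $\alpha$ and the body to be $u$. It also forces register gap $i$ to consist of the position of $\beta_i$ alone.

For $1\le t\le h+1$, let $\chi_t(\bar x)$ say that some slot legal for $t$ has both of these properties:

- For each $i\le b$, the $i$th gap of field $t$ contains the $i$th binary digit of the slot's value.
- The slot contains at least one position, and at least two if $t=h+1$.

This needs at most $b+2$ existential quantifiers, since the choice of slot is a quantifier-free disjunction. For large $n$, the formula $\chi_0$ also needs at most $b+2$ quantifiers. So all the checks fit $\mathrm{Alt}(h)$.

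If all the checks hold, then $\sigma$ is the code of the actual summary of the string. Moreover, every target is nonempty, and target $h+1$ contains at least two positions.

**Step 4: The game.** Call $z_t$ *legal* if it lies in a slot legal for $t$. It then *announces* the value of that slot. A position *refutes* a legal $z_t$ if, for some $i$, it lies in the $i$th gap of field $t$ and its letter differs from the $i$th digit announced. When $\chi_0$ holds, an announcement can be refuted if and only if it differs from $v_t$.

Call $z_{h+1}$ *exposed* if it is legal and differs from the first of $z_1,\dots,z_h$ that lies in the same slot, if there is one. All these notions are quantifier-free.

Define the quantifier-free formula $\mu(\bar x,\bar z)$ by the first rule that applies.

1. If some $z_t$ with $t<h$ odd is illegal or is refuted by $z_h$, then $\mu$ is true.
2. If some $z_t$ with $t\le h$ even is illegal or is refuted by $z_{h+1}$, then $\mu$ is false.
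3. If $z_{h+1}$ is not exposed, then $\mu$ is true.
4. Otherwise, $\mu$ is true exactly when the string with frame $\alpha$, body $u$, and the $h+1$ announced field values belongs to $\mathcal A$.

Put
$$\Phi_\sigma(\bar x)=\bigwedge_{t=0}^{h+1}\chi_t\ \wedge\ \forall z_1\exists z_2\cdots\forall z_{h+1}\,\mu.$$
By rule 1, on tuples of type $\sigma$ this is equivalent to
$$\forall z_1\Big[\bigwedge_{t=0}^{h+1}(z_1=c_t\to\chi_t)\ \wedge\ \big(z_1\text{ legal}\to\exists z_2\cdots\forall z_{h+1}\,\mu\big)\Big].$$
The terms $c_0,\dots,c_{h+1}$ lie in distinct frame classes, whereas a legal $z_1$ lies in a work slot. So the guards are incompatible given $\sigma$. By Lemma 2(b), $\sigma\wedge\Phi_\sigma$ fits $\forall\,\mathrm{Alt}(h)$.

**Claim 11.** *If an $n$-bit string $w$ satisfies $\sigma(\bar x)\wedge\Phi_\sigma(\bar x)$ for some $\bar x$, then $w\in\mathcal A$.*

*Proof of Claim 11.* The checks hold, so the conclusions of Step 3 apply. Let Eve follow a winning strategy, and let Adam play $z_t$ in target $t$ for every odd $t<h$. Then rule 1 does not apply.

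Eve's moves must all be legal and announce the true values, since otherwise Adam wins by rule 2. Target $h+1$ has at least two positions, so Adam can choose an exposed $z_{h+1}$ in it. Rule 4 now applies, and the string it describes is $w$. Since Eve wins, $w\in\mathcal A$. ◁

**Step 5: Placing the variables.** Let $D$ be the word $01$ followed by the concatenation of all binary words of length $3r$. Call a string *rich* if its body contains $m$ disjoint occurrences of $D$ as a contiguous factor. Otherwise call it *poor*.

**Claim 12.** *If $w\in\mathcal A$ is rich and $\sigma$ is the code of its summary, then $w$ satisfies $\sigma(\bar x)\wedge\Phi_\sigma(\bar x)$ for some $\bar x$.*

*Proof of Claim 12.* Place the frame classes on the frame of $w$. For each cluster, form a word by listing the letters of its classes and filling in its tight gaps. For each letter $c$, a tight gap $G$ receives:

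- two copies of $c$, if $(G,c)$ is target $h+1$;
- otherwise one copy, if $(G,c)$ is target $t$ for some $t\le h$;
- otherwise no copy.

This word has length at most $r+2(r-1)+1\le3r$, so it occurs in $D$ after the initial $01$. There are at most $m$ clusters. Place the $i$th cluster accordingly inside the $i$th of the disjoint occurrences of $D$.

The resulting tuple $\bar x$ has type $\sigma$. Every loose gap contains both letters. Hence every target is nonempty, target $h+1$ has two positions, and all the checks hold.

In the game, Eve plays $z_t$ in target $t$ for every even $t$, with one exception. If Adam has announced a wrong value, she uses $z_h$ to refute it. She wins by rule 1 unless all of $z_1,\dots,z_h$ lie in their targets. In that remaining case rule 2 cannot apply, and she wins by rule 3 unless $z_{h+1}$ is exposed.

An exposed $z_{h+1}$ lies in a tight gap. Apart from target $h+1$, each nonempty slot of a tight gap consists of one position, already occupied by some $z_t$ with $t\le h$. So $z_{h+1}$ lies in target $h+1$. Rule 4 then describes $w$, and Eve wins. ◁

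**Step 6: Poor strings.** Cut the body of a random string into blocks of length $|D|$. There are $\Omega(n)$ blocks, and each independently equals $D$ with probability $2^{-|D|}$. Since $m=o(n)$, the Chernoff bound shows that at most $2^{(1-\gamma)n}$ strings are poor, for some $\gamma=\gamma(r)>0$.

On the other hand, $m!=2^{(1-o(1))n}$. We can therefore give each poor $w\in\mathcal A$ its own guard $\pi_w$ of the form
$$\mathsf{min}<x_{\pi(1)}<\dots<x_{\pi(m)}<\mathsf{max}.$$
These guards require $m+2$ classes, so they are incompatible with all typical types.

With $\varphi_w$ as in Theorem 5, consider
$$\exists\bar x\Big[\bigvee_{\text{codes }\sigma}(\sigma\wedge\Phi_\sigma)\ \vee\bigvee_{\text{poor }w\in\mathcal A}(\pi_w\wedge\varphi_w)\Big].$$
By Claims 11 and 12, this sentence defines $\mathcal A$. By Lemma 2, it fits $\exists^m\,\forall\,\mathrm{Alt}(h)$, a prefix of length $k$. ∎

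The lower bound refines the Riordan–Shannon style count [9] used in [1]. The additional observation is that the last quantifier gains almost nothing from slots that are classes. These make up about a third of all slots.

**Proposition 13 (Any vs. Any — Lower Bound).** *For all sufficiently large $n$, if $F(k)\le2^n$, then at most a $2^{-\Omega(2^n/n)}$ fraction of the sets $\mathcal A\subseteq\{0,1\}^n$ have $\mathrm{qn}(\mathcal A)\le k$.*

*Proof.* Take the largest such $k$, so that $k\sim n/\log n$. Fix one of the $2^k$ prefixes of length $k$, and suppose it ends in $\exists x_k$. The universal case is dual.

Let $\tau$ be a $(k-1)$-type with $g_\tau\ge1$ gaps. On tuples of type $\tau$, a formula $\exists x_k\,\psi$ with $\psi$ quantifier-free says that some slot in a specified set is nonempty. If that set includes a class, the formula is always true. Otherwise the set is a subset of the $2g_\tau$ slots in gaps. So there are at most $4^{g_\tau}+1\le2^{2g_\tau+1/3}$ possible behaviors on $\tau$.

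These behaviors, together with the prefix, determine the set defined. Since $\sum_\tau(3g_\tau+1)=T(k)$, the logarithm of the number of definable sets is at most
$$k+\sum_\tau\big(2g_\tau+\tfrac13\big)=k+\tfrac23T(k)-\tfrac13T(k-1).$$
By Lemma 1, this is at most $F(k)(1-\Omega(1/k))\le2^n-\Omega(2^n/n)$. ∎

**Theorem 14 (Any vs. Any — Exact Value).** *Fix $\varepsilon>0$. For all sufficiently large $n$,*
$$\kappa(n)\le Q(n)\le\kappa(n)+1.$$
*Unless $F(\kappa(n))<(1+\varepsilon)2^n$, we have $Q(n)=\kappa(n)$, and almost every set of $n$-bit strings needs exactly $\kappa(n)$ quantifiers. In particular, $Q(n)=\kappa(n)$ for all but $O(N/\log N)$ values of $n\le N$. Finally,*
$$Q(n)=\frac{n}{\log n-\log\log n-\log(e\rho)+o(1)}.$$

*Proof.* Proposition 13 applies to $k=\kappa(n)-1$. Since $F(k+1)\ge2F(k)$, Theorem 9 always applies to $k=\kappa(n)+1$. It applies to $k=\kappa(n)$ outside the stated exception.

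Take $\varepsilon=1$. Each $k$ satisfies $2^n\le F(k)<2^{n+1}$ for only one $n$. So the number of exceptional $n\le N$ is at most $\kappa(N)+O(1)=O(N/\log N)$.

For the last assertion, put $k=Q(n)$. Stirling's formula gives $k\log(k/(e\rho))=n+O(\log n)$. Substituting $\log k=\log n-\log\log n+o(1)$ completes the proof. ∎

## 6 Conclusions & Open Problems

For arbitrary sets of strings, the counting bound is attained once the last quantifier is counted carefully. For sets of polynomial size, the number of quantifiers matches the quantifier-rank lower bound up to an additive constant. Three questions remain.

- When $F(\kappa(n))=(1+o(1))2^n$, our bounds do not decide between $\kappa(n)$ and $\kappa(n)+1$. Which value does $Q(n)$ take at these lengths?
- Can $Q(n,M)$ be determined up to an additive constant for every $M$? In particular, how far beyond polynomial $M$ does the bound $\log n+O(1)$ persist?
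- As in [1], the lower bound for arbitrary sets is nonconstructive. Is there an explicit family that requires $\omega(\log n)$ quantifiers?
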